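\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Complementarity eigenvalues of graphs]{The maximum number of complementarity eigenvalues of a graph is asymptotic to $2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complementarity eigenvalues of a graph are the spectral radii of its connected induced subgraphs. A graph on $n$ vertices has fewer than $2^n$ of them. Fernandes, J\'udice and Trevisan showed that their maximum number grows faster than every polynomial in $n$, which left open whether the growth is exponential. We determine the maximum asymptotically. For every $k$ and all large $n$, there is a connected graph on $n$ vertices with at least $(1-n^{-k})2^n$ complementarity eigenvalues. Thus, after a vanishing fraction of the vertex subsets is discarded, the remaining ones induce connected graphs with pairwise different spectral radii. The graphs are random and consist of three long arms joined at their ends. The spectral radius of an induced subgraph is the abscissa of a crossing of two independent random curves, and an incidence bound shows that such crossings cannot concentrate on a small set of abscissae.
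\end{abstract}

\maketitle

\section{Introduction}

Eigenvalue problems with sign constraints arise when the state of a system is confined to a cone. Each coordinate of an equilibrium is then either positive and subject to an equation, or zero and subject to an inequality. The resulting complementarity eigenvalues, also called Pareto eigenvalues, were studied systematically by \citet{seeger-99}, and they govern the onset of instability in mechanical systems with frictional contact \citep{pinto-etal-04}. Because any subset of the coordinates may be the positive one, a matrix of order $n$ can have exponentially many complementarity eigenvalues \citep{seeger-vicente-11}. Examples are easy to produce when the entries are real numbers that can be tuned freely.

For the adjacency matrix of a graph, the complementarity eigenvalues are the spectral radii of the connected induced subgraphs \citep{fernandes-etal-17}. This set has been proposed as a graph invariant that can separate graphs with the same ordinary spectrum \citep{fernandes-etal-17,seeger-18,pinheiro-etal-20}, and the theory has been extended to digraphs \citep{bravo-etal-21}. Its size, however, is poorly understood. A path or a complete graph on $n$ vertices has $n$ complementarity eigenvalues, and no graph has more than $2^n-1$. \citet{fernandes-etal-17} proved that the maximum grows faster than any polynomial, and \citet{seeger-sossa-21} studied the cardinality of these spectra further. We know of no published exponential lower bound. This leaves the question, ``Does the maximum number of complementarity eigenvalues of a graph grow exponentially, and if so, how close is it to $2^n$?''

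The corresponding question for isomorphism types is much simpler. An isomorphism between two induced subgraphs of a random graph forces many edges to agree, so a first moment calculation applies \citep{muller-76}. Equality of two spectral radii is a single equation, and it often holds for non-isomorphic graphs. For instance, it holds for any two regular graphs of the same degree. Spectral radii have been ordered completely within special classes such as starlike trees \citep{oliveira-etal-20}, but there are only $\exp(O(\sqrt n))$ starlike trees on at most $n$ vertices. A first moment calculation for spectral radii needs an answer to a second question, ``Can the spectral radius of a random graph avoid every prescribed set of exponentially many values, even after half of the vertices have been deleted?''

We answer both questions by analyzing a random graph with a layered structure. Section 2 defines the graph and expresses the spectral radius of a typical induced subgraph through three independent walk generating functions. In Section 3, we show that each of these functions is very sensitive to the random edges. In Section 4, we use incidence geometry to transfer this sensitivity from the functions to the spectral radius. In Section 5, we deduce that the maximum number of complementarity eigenvalues is $(1-o(1))2^n$. Section 6 discusses the argument and the questions that remain. The longer proofs are in the appendices.

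\section{The layered model}

All graphs are finite and simple. A real number $\lambda$ is a \textbf{complementarity eigenvalue} of a graph $G$ with adjacency matrix $A$ if there is a vector $v\ne0$ with
\begin{equation}\label{e:def}
v\ge 0,\qquad Av-\lambda v\ge 0,\qquad v\cdot(Av-\lambda v)=0.
\end{equation}
Let $c(G)$ be the number of complementarity eigenvalues of $G$. For a nonempty set $S$ of vertices, $G[S]$ is the induced subgraph and $\rho(S)$ is its spectral radius. The following description is due to \citet{fernandes-etal-17}. We repeat its short proof.

\begin{proposition}\label{P:radii}
The complementarity eigenvalues of $G$ are the numbers $\rho(S)$ for which $G[S]$ is connected. In particular, $c(G)\le 2^n-1$ if $G$ has $n$ vertices.
\end{proposition}

\begin{proof}
If \eqref{e:def} holds, then the restriction of $v$ to any connected component $S$ of its support is a positive eigenvector of $G[S]$ with eigenvalue $\lambda$. By the Perron--Frobenius theorem, $\lambda=\rho(S)$. Conversely, if $G[S]$ is connected, then its Perron vector, extended by zero, satisfies \eqref{e:def} with $\lambda=\rho(S)$ because $A$ is nonnegative.
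\end{proof}

We now define a random graph $G_n$ on $n$ vertices. Throughout, $n$ is sufficiently large. When a statement involves a fixed integer $k$, the threshold for $n$ may depend on $k$ but on nothing else. Put
\[
w=\lfloor n^{1/10}\rfloor,\qquad M=\lceil(\log n)^2\rceil,\qquad K=wM,\qquad T=w^7,
\]
and
\[
\sigma_g=\frac{2wg^2+g}{3w^3}\in(0,1),\qquad 1\le g\le w.
\]
As in the construction of Sidon sets by \citet{erdos-turan-41}, the integer $2w(g^2+h^2)+(g+h)$ determines $g+h\in[2,2w]$, then $g^2+h^2$, and hence the unordered pair $\{g,h\}$. Here and below, $g=h$ is allowed in a pair. Therefore
\begin{equation}\label{e:sidon}
|(\sigma_g+\sigma_h)-(\sigma_{g'}+\sigma_{h'})|\ge \frac1{3w^3}
\quad\text{whenever }\{g,h\}\ne\{g',h'\}.
\end{equation}

The vertices are divided into three \textbf{arms}. Each arm is divided into \textbf{layers} $t=1,\dots,L$, and each layer into \textbf{cells} $V_{g,t}$, $1\le g\le w$. We suppress the arm from the notation. The cell $V_{g,t}$ has $2M$ vertices if $t=1$ or $\lfloor t\sigma_g\rfloor>\lfloor (t-1)\sigma_g\rfloor$, and it has $M$ vertices otherwise. Let $L$ be the largest number of layers for which this uses at most $n$ vertices. Fewer than $6K$ vertices are left over. The last $2M$ layers of the three arms contain $6K$ cells, and we put the leftover vertices into distinct cells among these. Since $L\ge n/(6K)-1$, we have
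\begin{equation}\label{e:L}
L-T\ge n^{0.89}.
\end{equation}
The edges of $G_n$ are as follows.
\begin{itemize}
\item In each arm, every vertex of $V_{g,t}$ is adjacent to every vertex of $V_{g,t+1}$.
\item Any two vertices in the first layers of different arms are adjacent.
\item Any two vertices in the same layer of the same arm are adjacent with probability $1/2$, independently of all other pairs.
\end{itemize}
We call edges of the first two kinds \emph{fixed} and those of the third kind \emph{random}. If $S$ meets every cell, then the fixed edges already make $G_n[S]$ connected. In particular, $G_n$ is connected.

For a set $S$ of vertices and a given arm, put
\[
a_{g,t}=\prod_{r<t}|S\cap V_{g,r}|.
\]
This is the number of walks of length $t-1$ in $G_n[S]$ from the first layer of the arm to a given vertex of $S\cap V_{g,t}$. We say that $S$ is \textbf{typical} if both of the following hold.
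\begin{itemize}
\item[(T1)] Every cell $V$ satisfies $0.45|V|\le|S\cap V|\le0.55|V|$.
\item[(T2)] In each arm, if $T<t\le L$ and $\{g,h\}\ne\{g',h'\}$, then one of the products $a_{g,t}a_{h,t}$ and $a_{g',t}a_{h',t}$ is at least $n^2$ times the other.
\end{itemize}
This definition does not involve the random edges. By (T1), a typical set has between $M/3$ and $1.2M$ vertices in each cell, at most $1.2K$ in each layer, and at least $0.9K$ in each first layer. The next proposition, proved in Appendix A, justifies the name.

\begin{proposition}\label{P:typical}
For each fixed $k$, at least $(1-n^{-k})2^n$ sets of vertices are typical.
\end{proposition}

Fix a typical set $S$. Let $A_i$ be the adjacency matrix of the part of $G_n[S]$ in arm $i$, and let $b_i$ be the indicator vector of its first layer. Define
\[
f_i(x)=b_i^{\top}(xI-A_i)^{-1}b_i.
\]
This is a quotient of two polynomials of degree at most $n$. The row sums of $A_i$ are at most $1.2K+2.4M\le1.3K$. Hence, for $x$ in the interval
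\[
J=[1.8K,\,4K],
\]
$f_i(x)$ is the sum of $x^{-\ell-1}$ over all walks in this part of $G_n[S]$ that start and end in the first layer, where $\ell$ is the length of the walk. In particular, $f_i>0$ on $J$. The functions $f_1,f_2,f_3$ are independent. Such walk generating functions are a standard tool for graphs assembled by complete joins (see, for example, \citealp{mcleman-mcnicholas-11}), and here they give the following equation.

\begin{proposition}\label{P:equation}
If $S$ is typical, then $\rho=\rho(S)$ lies in $J$ and satisfies
\begin{equation}\label{e:equation}
\sum_{i=1}^3\frac{f_i(\rho)}{1+f_i(\rho)}=1.
\end{equation}
\end{proposition}

\begin{proof}
The three first layers induce a subgraph of $G_n[S]$ with minimum degree at least $1.8K$. The maximum degree of $G_n[S]$ is at most $3.6K+2.4M\le4K$. Thus $\rho\in J$.

Let $v_i$ be the restriction of the Perron vector to arm $i$. Put $s_i=b_i\cdot v_i>0$ and $s=s_1+s_2+s_3$. The eigenvalue equation reads $(\rho I-A_i)v_i=(s-s_i)b_i$, so $s_i=(s-s_i)f_i(\rho)$. Equivalently, $s_i/s=f_i(\rho)/(1+f_i(\rho))$. Summing over $i$ gives \eqref{e:equation}.
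\end{proof}

\subsection*{The graph without its random edges}
If the random edges are omitted, then the vertices of a cell are interchangeable, and $\rho(S)$ depends only on the numbers $|S\cap V|$. There are at most $n/M$ cells, so this graph has at most $(2M+2)^{n/M}=2^{o(n)}$ complementarity eigenvalues. It is therefore the random edges that distinguish the subsets. The fixed edges serve to keep $G_n[S]$ connected and to give the random edges very different weights in the count of walks.

\section{Walk generating functions of a single arm}

In this section we fix a typical set $S$ and one arm, and we write $f$ for its function $f_i$. Cells and layers are understood to be intersected with $S$. We regard rational functions of $x$ as formal Laurent series in $z=1/x$.

Let $H$ be the subgraph induced by some consecutive layers of the arm. Number these layers $1,2,\dots$, starting from either end of $H$. Let $B$ be the matrix whose $w$ columns are the indicator vectors of the cells in layer $1$ of $H$, and put
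\[
W=B^{\top}(xI-A_H)^{-1}B,
\]
where $A_H$ is the adjacency matrix of $H$. Let $W^{(r)}$ be the same matrix after the random edges in layers $r+1,r+2,\dots$ of $H$ have been deleted. It depends only on the random edges in the first $r$ layers. Let $E_r$ be the symmetric $w\times w$ matrix whose $(g,h)$ entry counts the ordered pairs of adjacent vertices in cells $g$ and $h$ of layer $r$. Let $D_r$ be the diagonal matrix whose $g$th entry is the product of the sizes of the $g$th cells in layers $1,\dots,r-1$ of $H$.

\begin{lemma}\label{L:walks}
Both $W-W^{(r-1)}$ and $W^{(r)}-W^{(r-1)}$ have the form
\[
z^{2r}\bigl(D_rE_rD_r+O(z)\bigr).
\]
\end{lemma}

\begin{proof}
The coefficient of $z^{\ell+1}$ in $W_{gh}$ counts the walks of length $\ell$ from cell $g$ to cell $h$ of layer $1$. If such a walk uses a random edge in layer $r$ or beyond, then $\ell\ge2r-1$. Equality holds exactly when the walk goes directly to layer $r$, crosses one random edge there, and returns directly. The fixed edges of an arm preserve the index of the cell, so there are $(D_rE_rD_r)_{gh}$ such walks.
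\end{proof}

The entries of $E_r$ on and above the diagonal are independent, and each takes any given value with probability at most $1/2$. Thus every layer contributes new randomness to one coefficient of $f$. The next proposition says that much of this randomness can be recovered from $f$, and that $f$ responds to the edges at every vertex. We call layers $1,\dots,T$ the \textbf{near zone} of the arm and layers $T+1,\dots,L$ its \textbf{far zone}. The proof is in Appendix B.

\begin{proposition}\label{P:function}
The random rational function $f$ has the following properties.
\begin{itemize}
\item[(a)] For every rational function $\varphi$, we have $\Pr\{f=\varphi\}\le2^{-n^{21/20}}$.
\item[(b)] Let $U\subseteq S$ be a nonempty subset of one of the two zones. Resample independently the adjacency of each pair of vertices that lies in one layer and meets $U$, and let $\tilde f$ be the resulting function. Then
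\[
\Pr\{f=\tilde f\}\le2^{-n^{1/20}|U|}.
\]
\end{itemize}
\end{proposition}

These statements concern equality of functions. They do not prevent all the possible functions from taking the same value at some point. The following much weaker estimate, proved in Appendix C, excludes that possibility on $J$.

\begin{proposition}\label{P:value}
For each fixed $k$, we have $\Pr\{f(x)=y\}\le n^{-k}$ for all $x\in J$ and $y\in\R$.
\end{proposition}

\section{Anti-concentration of the spectral radius}

For a typical set $S$ and $x\in J$, let
\[
q_i(x)=\sum_y\Pr\{f_i(x)=y\}^2
\]
be the probability that two independent copies of $f_i$ agree at $x$. Proposition~\ref{P:value} gives $q_i(x)\le n^{-k}$. The central step of the paper is that the same bound holds for the sum of $q_i$ over exponentially many points.

\begin{theorem}\label{T:energy}
Fix $k$. If $S$ is typical and $\Lambda\subset J$ has at most $8^n$ elements, then
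\[
\sum_{x\in\Lambda}q_i(x)\le n^{-k},\qquad i=1,2,3.
\]
\end{theorem}

The proof is in Appendix D. If the sum were larger, then the graph of $f_i$ would have a substantial chance of passing through many points of a fixed finite subset of the plane. An incidence bound shows that only $2^{O(n\log n)}$ rational functions can do this, and Proposition~\ref{P:function}(a) shows that so few functions carry too little probability.

Once one arm is fixed, \eqref{e:equation} describes $\rho(S)$ as the abscissa of a crossing of two independent curves. This gives the following answer to the second question of the introduction. Let $\mathcal F_i$ be the $\sigma$-field generated by the random edges of $G_n[S]$ in arm $i$.

\begin{corollary}\label{C:spread}
Fix $k$. Let $S$ be typical, let $i\in\{1,2,3\}$, and let $\Lambda$ be an $\mathcal F_i$-measurable set of at most $8^n$ real numbers. Then
\[
\Pr\{\rho(S)\in\Lambda\mid\mathcal F_i\}\le n^{-k}.
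\]
\end{corollary}

\begin{proof}
We may take $i=3$ and, by Proposition~\ref{P:equation}, $\Lambda\subset J$. Condition on $\mathcal F_3$. For $x\in\Lambda$, the number $h_j(x)=f_j(x)/(1+f_j(x))$ is an injective function of $f_j(x)$. By \eqref{e:equation}, independence, and the Cauchy--Schwarz inequality,
\[
\Pr\{\rho(S)=x\mid\mathcal F_3\}
\le\Pr\{h_1(x)+h_2(x)=1-h_3(x)\mid\mathcal F_3\}
\le\sqrt{q_1(x)q_2(x)}.
\]
The right side is at most $(q_1(x)+q_2(x))/2$. Sum over $\Lambda$ and apply Theorem~\ref{T:energy}.
\end{proof}

\section{Graphs with many complementarity eigenvalues}

We can now compare different subsets of the same graph. Their spectral radii are dependent, and we handle the dependence with a Cauchy--Schwarz decoupling of the kind used for random symmetric matrices by \citet{costello-etal-06}.

\begin{theorem}\label{T:main}
For every $k$ and all sufficiently large $n$, there is a connected graph $G$ on $n$ vertices with
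\[
c(G)\ge(1-n^{-k})\,2^n.
\]
Consequently, the maximum number of complementarity eigenvalues of a connected graph on $n$ vertices is asymptotic to $2^n$.
\end{theorem}

\begin{proof}
Call a typical set $S$ \emph{distinguished} if $\rho(S)\ne\rho(S')$ for every typical $S'\ne S$ with $|S'|\le|S|$. Distinguished sets induce connected subgraphs of $G_n$ with pairwise different spectral radii. By Proposition~\ref{P:radii}, their number is a lower bound for $c(G_n)$.

Fix a typical set $S$. For $i=1,2,3$, let
\[
\Lambda_i=\bigl\{\lambda:\Pr\{\rho(S)=\lambda\mid\mathcal F_i\}>8^{-n}\bigr\}.
\]
This set is $\mathcal F_i$-measurable and has at most $8^n$ elements. Let $\mathcal G$ be the event that $\rho(S)\notin\Lambda_1\cup\Lambda_2\cup\Lambda_3$. Corollary~\ref{C:spread} gives $\Pr(\mathcal G)\ge1-3n^{-k}$.

Let $S'\ne S$ be typical with $|S'|\le|S|$, and put $u=|S\setminus S'|\ge1$. The three arms have six zones in all. Hence there is a set $U\subseteq S\setminus S'$ with $|U|\ge u/6$ that lies in one zone, say in arm $i$. Resample the pairs of vertices of $S$ that lie in one layer and meet $U$. Write $\tilde f_i$ and $\tilde\rho(S)$ for the new function and the new spectral radius. Let $\mathcal H$ be the $\sigma$-field generated by all the pairs that are not resampled. Then $\rho(S')$ is $\mathcal H$-measurable, and given $\mathcal H$ the old and new graphs are independent and identically distributed. Therefore
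\begin{equation}\label{e:decouple}
\begin{split}
\Pr\bigl(\{\rho(S)=\rho(S')\}\cap\mathcal G\bigr)^2
&\le\E\Bigl[\Pr\bigl(\{\rho(S)=\rho(S')\}\cap\mathcal G\mid\mathcal H\bigr)^2\Bigr]\\
&\le\Pr\bigl(\{\rho(S)=\tilde\rho(S)\}\cap\mathcal G\bigr).
\end{split}
\end{equation}

The other two arms are unchanged by the resampling. So if $\rho(S)=\tilde\rho(S)$, then \eqref{e:equation} shows that $f_i$ and $\tilde f_i$ agree at $\rho(S)$. Condition on $\mathcal F_i$ and on the resampled pairs. This fixes $f_i$ and $\tilde f_i$, and the conditional law of $\rho(S)$ is its law given $\mathcal F_i$. If $f_i\ne\tilde f_i$, then the two functions agree at no more than $2n$ points of $J$. Each of these points that is outside $\Lambda_i$ equals $\rho(S)$ with conditional probability at most $8^{-n}$. By Proposition~\ref{P:function}(b), the right side of \eqref{e:decouple} is thus at most $2^{-n^{1/20}u/6}+2n\,8^{-n}$. It follows that
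\[
\Pr\bigl(\{\rho(S)=\rho(S')\}\cap\mathcal G\bigr)\le2^{-n^{1/20}u/12}+\sqrt{2n}\;8^{-n/2}.
\]

Since $|S'\setminus S|\le u$, there are at most $n^u(n+1)^u\le n^{3u}$ sets $S'$ with a given value of $u$. There are at most $2^n$ sets $S'$ in all. Hence the probability that $S$ is not distinguished is at most
\[
3n^{-k}+\sum_{u\ge1}\bigl(n^3\,2^{-n^{1/20}/12}\bigr)^u+\sqrt{2n}\;2^{-n/2}\le4n^{-k}.
\]
With Proposition~\ref{P:typical}, this gives $\E\,c(G_n)\ge(1-5n^{-k})2^n$. Some realization of $G_n$ attains at least the expectation. Replacing $k$ by $k+1$ proves the lower bound, and the upper bound is in Proposition~\ref{P:radii}.
\end{proof}

\begin{remark}
As $c(G_n)<2^n$ and $k$ is arbitrary, Markov's inequality shows that $G_n$ itself satisfies the bound of Theorem~\ref{T:main} with probability at least $1-n^{-k}$.
\end{remark}

\subsection*{Digraphs and zero-one matrices}
Definition \eqref{e:def} makes sense for every square matrix $A$. If $A$ is nonnegative, then a solution with support $S$ is a positive eigenvector of the principal submatrix on $S$, so $\lambda$ is the spectral radius of that submatrix. The bound $2^n-1$ therefore holds for all nonnegative matrices. By Theorem~\ref{T:main}, the maximum number of complementarity eigenvalues is also asymptotic to $2^n$ for the digraphs considered by \citet{bravo-etal-21}, and for matrices with entries in $\{0,1\}$.

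\section{Discussion}

The bound $c(G)\le2^n-1$ can fail to be attained for three reasons. An induced subgraph may be disconnected, two induced subgraphs may be isomorphic, and two non-isomorphic ones may have the same spectral radius. Theorem~\ref{T:main} shows that all three losses can be negligible in the same graph. It raises the superpolynomial lower bound of \citet{fernandes-etal-17} to the exact asymptotic value. In particular, restricting the entries of a nonnegative symmetric matrix to $0$ and $1$ costs asymptotically nothing.

A natural way to separate spectral radii is to give the choices influences of very different sizes. We use this only for the polynomial estimate in Proposition~\ref{P:value}. It is hard to push further, because a layer must be wide to survive the deletion of a random half of the vertices, and so there are only $o(n)$ layers. The coefficients of a walk generating function are large integers, and they can record much more than one bit for each vertex. The incidence bound converts this abundance of functions into an abundance of spectral radii, without any information about the gaps between those radii or about their minimal polynomials. Using incidences to count the distinct values of an algebraic expression goes back to \citet{elekes-97}.

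Several questions remain. First, does almost every graph on $n$ vertices have $(1-o(1))2^n$ complementarity eigenvalues? Our proof relies on the complete joins between the arms, which reduce the eigenvalue problem to the scalar equation \eqref{e:equation}, and a uniformly random graph has no such decomposition. Second, how small can $2^n-c(G)$ be? We have shown only that it can be smaller than $2^n$ by any power of $n$. Finally, our graphs are random and the estimates require $n$ to be very large, so an explicit construction would be of interest.

\section*{Appendix A: Proof of Proposition~\ref{P:typical}}

Choose $S$ uniformly at random. We use the inequality of \citet{hoeffding-63}: a sum of $m$ independent random variables, each confined to an interval of length $1$, exceeds its mean by $s$ or more with probability at most $\exp(-2s^2/m)$, and the same bound holds for deviations below the mean. It shows that (T1) fails with probability at most $2n\exp(-M/200)$.

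Fix an arm. Let $Z_{g,r}$ be the base $2$ logarithm of the point of the interval $[0.45|V_{g,r}|,\,0.55|V_{g,r}|]$ nearest to $|S\cap V_{g,r}|$. These variables are independent. Each lies in an interval of length less than $1$, and all of them lie in one interval of length $2$. When (T1) holds,
\[
\log_2a_{g,t}=\sum_{r<t}Z_{g,r}.
\]
Let $\mu$ and $\mu'$ be the means of $Z_{g,r}$ for cells of sizes $M$ and $2M$. Then $\mu'-\mu\ge\log_2(0.9/0.55)>1/2$. Exactly $\lfloor(t-1)\sigma_g\rfloor$ indices $r<t$ satisfy $\lfloor r\sigma_g\rfloor>\lfloor(r-1)\sigma_g\rfloor$. For each $g$, the first layer and the leftover vertices affect at most $2M+1$ cells. Hence
\[
\sum_{r<t}\E Z_{g,r}=(t-1)\bigl(\mu+\sigma_g(\mu'-\mu)\bigr)+O(M).
\]

Except with probability at most $2n\exp(-2(\log n)^2)$, every sum $\sum_{r<t}Z_{g,r}$ in every arm is within $\sqrt t\,\log n$ of its mean. Suppose that this holds along with (T1). By \eqref{e:sidon}, the base $2$ logarithms of the two products in (T2) differ by at least
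\[
\frac{t-1}{6w^3}-4\sqrt t\,\log n-O(M).
\]
For $t>T=w^7$ we have $t/w^3\ge\sqrt w\,\sqrt t$, so this expression is at least $\sqrt t\ge2\log_2n$. Thus (T2) holds. Both failure probabilities are smaller than every power of $1/n$. \qed

\section*{Appendix B: Proof of Proposition~\ref{P:function}}

We first treat part (a) and the far zone, where (T2) lets us read a whole matrix $E_t$ from one coefficient of $f$. In the near zone the weights $a_{g,t}$ are not yet separated. There we show that $f$ almost always detects a change in the matrix $W$ of the near zone, computed from the end that faces the far zone.

\subsection*{Part (a) and the far zone}
Apply Lemma~\ref{L:walks} to the whole arm, with its original numbering. Then $f=\one^{\top}W\one$, where $\one$ is the all-ones vector. The coefficient of $z^{2t}$ in $f$ is therefore
\begin{equation}\label{e:digits}
2\sum_{g\le h}e_{gh}\,a_{g,t}a_{h,t}
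\end{equation}
plus a function of the random edges in layers $1,\dots,t-1$. Here $e_{gh}$ is the number of edges between cells $g$ and $h$ of layer $t$, or inside cell $g$ if $g=h$.

If $t>T$, then the value of \eqref{e:digits} determines all the $e_{gh}$. Indeed, $0\le e_{gh}\le n$. Suppose that two arrays $(e_{gh})$ differ, and let $a$ be the largest product $a_{g,t}a_{h,t}$ at which they do. That term contributes at least $2a$ in absolute value to the difference of the two sums. By (T2), all the other terms together contribute at most $2an(n^{-2}+n^{-4}+\cdots)<2a$.

Reveal the layers in increasing order. Given the earlier layers, the event $f=\varphi$ prescribes all $w(w+1)/2$ independent numbers $e_{gh}$ of a layer $t>T$. By \eqref{e:L},
\[
\Pr\{f=\varphi\}\le2^{-(L-T)w^2/2}\le2^{-n^{21/20}}.
\]
This is part (a).

Now let $U$ lie in the far zone, and let $U_t$ be its part in layer $t$. Condition on the earlier layers of both graphs and on the original edges of layer $t$. The event $f=\tilde f$ then prescribes all the resampled counts $\tilde e_{gh}$ of that layer. The set $U_t$ meets at least $|U_t|/(2M)$ cells, so at least $w|U_t|/(4M)$ pairs $\{g,h\}$ involve a cell that meets $U_t$. The counts $\tilde e_{gh}$ for these pairs are conditionally independent. Each includes at least one resampled pair of vertices, and so takes its prescribed value with probability at most $1/2$. Multiplying over the layers gives
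\begin{equation}\label{e:resample}
\Pr\{f=\tilde f\}\le2^{-w|U|/(4M)}.
\end{equation}
Since $w/(4M)\ge2n^{1/20}$, this proves part (b) for the far zone.

\subsection*{The near zone}
Let $Y$ be the matrix $W$ of the far zone, with its layers numbered starting from layer $T+1$ of the arm. Let $X$ be a symmetric $w\times w$ matrix whose entries $X_{gh}$, $g\le h$, are indeterminates.

\begin{lemma}\label{L:generic}
Let $\Phi(X)$ be a nonzero polynomial of degree at most $2w$ with coefficients in the field $\R((z))$ of formal Laurent series. Then
\[
\Pr\{\Phi(Y)=0\}\le e^{-(L-T)/8}.
\]
\end{lemma}

\begin{proof}
Every nonzero polynomial over $\R((z))$ can be written uniquely as $z^\nu(\psi+O(z))$, where $\psi$ is a nonzero real polynomial. We call $\psi$ its initial form. For $1\le r\le L-T+1$, put
\[
\Phi_r(X)=\Phi\bigl(Y^{(r-1)}+z^{2r}X\bigr),
\]
and let $d_r$ be the degree of the initial form of $\Phi_r$. The polynomial $\Phi_r$ depends only on the first $r-1$ layers of the far zone, and $d_1\le2w$. The matrix $z^{-2r}(Y-Y^{(r-1)})$ has entries in $\R[[z]]$ by Lemma~\ref{L:walks}, and it is zero when $r=L-T+1$. Substituting it into $\Phi_r$ shows that $\Phi(Y)\ne0$ as soon as $d_r=0$ for some $r$.

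Let $r\le L-T$ and write $\Phi_r=z^\nu(\psi+O(z))$. By Lemma~\ref{L:walks},
\[
\Phi_{r+1}(X)=\Phi_r(X_r+z^2X),\qquad\text{where } X_r=\xi+O(z)\text{ and }\xi=D_rE_rD_r.
\]
For a multi-index $m$, the coefficient of $X^m$ in $\Phi_{r+1}$ is thus
\[
z^{\nu+2|m|}\left(\frac{\partial^m\psi(\xi)}{m!}+O(z)\right).
\]
Let $j\le d_r$ be the least value of $|m|$ for which $\partial^m\psi(\xi)\ne0$. One coefficient of $\Phi_{r+1}$ has order exactly $\nu+2j$ in $z$, and every coefficient with $|m|>j$ has larger order. Hence $d_{r+1}\le j\le d_r$.

If $d_r\ge1$, then some derivative of $\psi$ of order $d_r-1$ is a nonconstant affine function. Given the earlier layers, the entries $\xi_{gh}$ with $g\le h$ are independent, and each takes any given value with probability at most $1/2$. So this derivative is nonzero at $\xi$ with conditional probability at least $1/2$, and in that case $d_{r+1}<d_r$.

The sequence $(d_r)$ therefore never increases, and while it is positive it decreases at each step with conditional probability at least $1/2$. The probability that it never reaches $0$ is at most the probability of fewer than $2w$ heads in $L-T$ tosses of a fair coin. Since $2w\le(L-T)/4$, Hoeffding's inequality bounds this by $e^{-(L-T)/8}$.
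\end{proof}

We now finish the proof of part (b). Let $U$ lie in the near zone, and let $A_0$ be the adjacency matrix of that zone. Let $b$ be the indicator vector of layer $1$, and let $B$ be the matrix whose columns are the indicator vectors of the cells in layer $T$. With $R=(xI-A_0)^{-1}$, put
\[
\alpha=b^{\top}Rb,\qquad\beta=B^{\top}Rb,\qquad\Gamma=B^{\top}RB.
\]
There are walks from layer $1$ to layer $T$, so $\beta\ne0$. The two zones are joined cell by cell. Taking a Schur complement gives
\[
f=b^{\top}\bigl(xI-A_0-BYB^{\top}\bigr)^{-1}b=F(Y),
\]
where
\[
F(X)=\alpha+\beta^{\top}X(I-\Gamma X)^{-1}\beta .
\]
The matrix $I-\Gamma Y$ is invertible because $\Gamma$ and $Y$ are $O(z)$. In the same way $\tilde f=\tilde F(Y)$, where $\tilde F$ is built from the resampled quantities $\tilde\alpha,\tilde\beta,\tilde\Gamma$. The matrix $Y$ is independent of $(F,\tilde F)$.

The matrix $\Gamma$ is the matrix $W$ of the near zone with its layers numbered backwards from layer $T$. Reveal the layers of both graphs in this order. Given the earlier layers and the original edges of layer $r$, Lemma~\ref{L:walks} shows that the event $\Gamma=\tilde\Gamma$ prescribes $D_r\tilde E_rD_r$, and hence $\tilde E_r$. The count that led to \eqref{e:resample} now gives
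\[
\Pr\{\Gamma=\tilde\Gamma\}\le2^{-w|U|/(4M)}.
\]

We claim that $F\ne\tilde F$ whenever $\Gamma\ne\tilde\Gamma$. Suppose that $F=\tilde F$ as rational functions of $X$ over the field $\R(x)$, and expand both at $X=0$. The linear terms give $\beta\beta^{\top}=\tilde\beta\tilde\beta^{\top}$, so $\tilde\beta=\pm\beta$. The quadratic terms then give $(X\beta)^{\top}(\Gamma-\tilde\Gamma)(X\beta)=0$ for all symmetric $X$. Choose $g$ with $\beta_g\ne0$. As $X$ ranges over the symmetric matrices supported on row and column $g$, the vector $X\beta$ ranges over all of $\R(x)^w$. Since $\Gamma-\tilde\Gamma$ is symmetric, it must vanish. This proves the claim.

Consequently, when $\Gamma\ne\tilde\Gamma$,
\[
\Phi(X)=\det(I-\Gamma X)\det(I-\tilde\Gamma X)\bigl(F(X)-\tilde F(X)\bigr)
\]
is a nonzero polynomial of degree at most $2w$, and $f=\tilde f$ implies $\Phi(Y)=0$. Conditioning on both versions of the near zone and applying Lemma~\ref{L:generic}, we obtain
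\[
\Pr\{f=\tilde f\}\le2^{-w|U|/(4M)}+e^{-(L-T)/8}.
\]
Here $|U|\le1.2KT$, so $n^{1/20}|U|\le n^{0.86}$. By \eqref{e:L} and the inequality $w/(4M)\ge2n^{1/20}$, each of the two terms is at most $\frac12\,2^{-n^{1/20}|U|}$. \qed

\section*{Appendix C: Proof of Proposition~\ref{P:value}}

We apply the antichain argument of \citet{erdos-45} at several scales. Fix $x\in J$ and give a walk of length $\ell$ the weight $x^{-\ell-1}$. We begin with two estimates that hold for every choice of the random edges.

Each vertex has at most $1.2K$ neighbors in its own layer and at most $2.4M$ in the adjacent layers of its arm. Multiply the weight of a walk by $w/8$ for every step that changes layer. Since $1.2K+2.4Mw/8=1.5K$, the modified weights of all walks starting in layer $1$ sum to at most
\[
\frac{1.2K}{x}\sum_{\ell\ge0}\left(\frac{1.5K}{x}\right)^{\ell}\le4.
\]
A walk from layer $1$ to layer $1$ that visits layer $t$ changes layer at least $2t-2$ times. So the total weight of these walks is at most
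\[
\overline\delta_t=4\,(8/w)^{2t-2}.
\]
On the other hand, adding an edge inside layer $t$ creates at least $(M/3)^{2t-2}$ walks of length $2t-1$ from layer $1$ to itself, and it destroys no walk. Since $x\le4wM$, it increases $f(x)$ by at least
\[
\underline\delta_t=(4wM)^{-2}(12w)^{-(2t-2)}.
\]
For fixed $t$, we have $\overline\delta_{t+2}/\underline\delta_t=O(M^2/w^2)$, which tends to $0$.

Put $j=11k$. For large $n$, we have $\overline\delta_{2i+2}<\underline\delta_{2i}$ for $1\le i\le j$. Condition on the random edges outside layers $2,4,\dots,2j$, and reveal these $j$ layers in order. Let $y_i$ be the value of $f(x)$ after the random edges in layers $2i+2,2i+4,\dots,2j$ have been deleted. If $f(x)=y$, then
\begin{equation}\label{e:window}
y-\overline\delta_{2i+2}\le y_i\le y,\qquad 1\le i\le j.
\end{equation}
Given layers $2,4,\dots,2i-2$, the number $y_i$ is a function of the set of edges in layer $2i$. Two strictly nested edge sets give values that differ by at least $\underline\delta_{2i}$. Hence the edge sets that satisfy the $i$th condition in \eqref{e:window} form an antichain.

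By Sperner's theorem, an antichain of subsets of an $m$-element set has at most $\binom m{\lfloor m/2\rfloor}\le2^m/\sqrt m$ members. A layer contains at least $w^2$ pairs of vertices, so the $i$th condition holds with conditional probability at most $1/w$. Therefore $\Pr\{f(x)=y\}\le w^{-11k}\le n^{-k}$. \qed

\section*{Appendix D: Proof of Theorem~\ref{T:energy}}

We use the polynomial partitioning theorem of \citet{guth-katz-15} in the following form. There is an absolute constant $C_0$ such that, for every set of $N$ points in $\R^2$ and every integer $\Delta\ge1$, there is a nonzero real polynomial $\Psi(x,y)$ of degree at most $\Delta$ for which each connected component of $\{\Psi\ne0\}$ contains at most $C_0N/\Delta^2$ of the points.

The next lemma is a form of the incidence bound of \citet{pach-sharir-98}, proved by partitioning as in \citet{kaplan-etal-12}. We give the proof because we need its dependence on the degree. A rational function has degree at most $d$ if it is a quotient of real polynomials of degree at most $d$.

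\begin{lemma}\label{L:incidence}
Let $\mathcal P$ be a set of $N$ points in $\R^2$, and let $d,\Delta\ge1$ be integers. The number of rational functions of degree at most $d$ whose graph contains more than $10\Delta d^2$ points of $\mathcal P$ is at most
\[
\Delta+N\bigl(C_0N/\Delta^2\bigr)^{2d}.
\]
\end{lemma}

\begin{proof}
Take a partitioning polynomial $\Psi$ for $\mathcal P$. As a nonzero polynomial in $y$ over the field $\R(x)$, it has at most $\Delta$ roots. So at most $\Delta$ rational functions $\varphi$ satisfy $\Psi(x,\varphi(x))=0$ identically.

Let $\varphi=P/Q$ be any other rational function of degree at most $d$, in lowest terms. Then $Q(x)^\Delta\Psi(x,\varphi(x))$ is a nonzero polynomial of degree at most $2\Delta d$. Its real zeros and those of $Q$ cut the real line into at most $2\Delta d+d+1\le4\Delta d$ open intervals. Over each interval, the graph of $\varphi$ stays in one component of $\{\Psi\ne0\}$. If the graph has at most $2d$ points of $\mathcal P$ over each interval, then it has at most $2\Delta d+8\Delta d^2\le10\Delta d^2$ in all.

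A graph with more points than this therefore contains $2d+1$ points of $\mathcal P$ in a single component. These points determine $\varphi$, because two different rational functions of degree at most $d$ agree at no more than $2d$ points. There are at most $N$ choices for the first point, and at most $C_0N/\Delta^2$ choices for each of the others.
\end{proof}

We can now prove the theorem. Write $f=f_i$ and $\pi(x,y)=\Pr\{f(x)=y\}$ for $x\in\Lambda$ and $y\in\R$. Only finitely many of these numbers are nonzero, and their sum is $|\Lambda|\le8^n$. Suppose, for a contradiction, that
\[
\sum_{x\in\Lambda}\sum_y\pi(x,y)^2>n^{-k}.
\]

Put $p_0=\frac12n^{-k}8^{-n}$. The points with $\pi\le p_0$ contribute at most $\frac12n^{-k}$ to this sum. The other points fall into at most $4n$ classes of the form $\{p<\pi\le2p\}$ with $p\in\{p_0,2p_0,4p_0,\dots\}$. One class $\mathcal P$ contributes at least $n^{-k-1}/8$. If it has $N$ points and parameter $p$, then $4Np^2\ge n^{-k-1}/8$, and so
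\begin{equation}\label{e:class}
Np^2\ge n^{-k-2}.
\end{equation}
Also $N\le8^n/p_0=2^{O(n)}$. Proposition~\ref{P:value}, applied with $k+5$ in place of $k$, gives $p\le n^{-k-5}$. With \eqref{e:class}, this yields $Np\ge n^3$. Hence the integer
\[
\Delta=\left\lfloor\frac{Np}{20n^2}\right\rfloor
\]
satisfies $\Delta\ge Np/(40n^2)\ge1$, and \eqref{e:class} gives $N/\Delta^2\le1600\,n^{k+6}$.

Let $Z$ be the number of points of $\mathcal P$ on the graph of $f$. Since $\E Z\ge Np$ and $Z\le N$,
\begin{equation}\label{e:lower}
\Pr\{Z>Np/2\}\ge p/2\ge p_0/2\ge2^{-4n}.
\end{equation}
On the other hand, $Np/2\ge10\Delta n^2$. By Lemma~\ref{L:incidence} with $d=n$, the event $Z>Np/2$ forces $f$ into a fixed set of at most
\[
\Delta+N\bigl(1600\,C_0\,n^{k+6}\bigr)^{2n}=2^{O(n\log n)}
\]
rational functions, where the implied constant depends only on $k$. Proposition~\ref{P:function}(a) then gives
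\[
\Pr\{Z>Np/2\}\le2^{O(n\log n)-n^{21/20}}.
\]
For large $n$ this contradicts \eqref{e:lower}. \qed

\end{document}
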